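\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\Delta}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\tX}{\widetilde{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Semi-Stable Degeneration of Toric Varieties\\ by Induction on Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hu's theorem that a non-singular semi-stable partition
of a polytope defines a semi-stable degeneration of its toric variety. The
lifting function is built by visiting the vertices in order of height. No
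cohomology or homotopy argument is needed.
\end{abstract}

\section{Introduction}

A smooth variety can often be studied by letting it break into simpler
varieties. This works best when the parts are smooth and meet transversally
inside a smooth total space.

\begin{definition}[cf.\ \cite{kkms}]
Let $\tX$ be a non-singular variety. A morphism $p:\tX\to\C$ is a
\emph{semi-stable degeneration} if it is smooth over $\C^*$ and $p^{-1}(0)$ is a
reduced divisor with simple normal crossings.
\end{definition}

For a toric variety $X$ with polytope $\D$, Hu \cite{hu} showed that such a
degeneration can be obtained by cutting $\D$ into pieces. The purpose of this
paper is to simplify the proof of that result.

\medskip\noindent
{\bf Theorem \ref{thm:main}} (Hu).
\emph{Every non-singular semi-stable partition $\Gamma$ of a non-singular
polytope $\D$ gives a semi-stable degeneration $p:\tX\to\C$ of $X$ with $\tX$
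toric. The components of $p^{-1}(0)$ are the toric varieties of the pieces, and
the dual complex of $p^{-1}(0)$ is that of $\Gamma$.}
\medskip

The problem is to attach an affine function $f_i$ to each piece so that
$f_i-f_j$ is the equation of the wall between pieces $i$ and $j$. The total space
then comes from the region above the graphs of the $f_i$. In \cite{hu} one first
determines how the pieces meet each other and the faces of $\D$. The wall
equations form a cocycle on the dual complex, and the $f_i$ exist because this
complex is contractible. A numerical concavity at each vertex, together with a
rescaling, is then used to obtain convexity and smoothness.

Our idea is to choose the $f_i$ one at a time, visiting the vertices in the order
given by a generic linear function. At a vertex where $k+1\ge2$ pieces meet there
are $k+1$ edge vectors with sum zero, so one points down and another points up.
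The first shows that all the pieces but one have already been matched with each
other. The second shows that the remaining piece is either new or already
matched. Hence no conflict ever arises. Taking the maximum of the $f_i$ gives
convexity, and subtracting one facet equation from others gives smoothness.

Thus the intersection results, the contractibility, the cohomology, the concavity
and the rescaling of \cite[\S3]{hu} are replaced by one lemma about a single
vertex and one induction. Semi-stability is used only for vertices and facets,
and the pieces are not assumed to meet face to face. We quote nothing beyond
textbook facts on polytopes and toric varieties.

Section 2 lists those facts. Section 3 constructs the lifted polytope, and
Section 4 deduces the theorem. Section 5, which the theorem does not need, treats
polytopes without vertices, as they occur in \cite[\S6.2]{hu}.

The lifted polytope is the same as Hu's. The identities in Lemma~\ref{lem:vertex}
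also appear in \cite[3.9, 3.10]{hu}, and our proof of that lemma starts from a
count of facets like the one in \cite[3.3]{hu}. Degenerations defined by convex
piecewise affine functions go back to Mumford \cite{mumford}; see also Alexeev
\cite{alexeev}. Building such a function from its jumps across walls is an idea
of Voronoi \cite{voronoi}, developed in
\cite{davis,aurenhammer,rybnikov,gavrilyuk} and used in tropical geometry in
\cite[Proposition 2.4]{mikhalkin}. The usual method adds the jumps along a chain
of cells, and proves independence of the chain by contracting closed chains
\cite[\S8]{dg}. This is the step that our induction removes. Orienting edges by a
generic linear function is a standard device for simple polytopes, used for
instance in \cite{kalai}. Later work such as \cite{mp} quotes the theorem without
proof, and we do not know of an earlier proof by this induction.

\section{Background on toric varieties}

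We fix terminology and state the toric facts to be used. They can be found in
\cite[\S\S1.5, 2.1, 2.4, 3.1, 3.3]{fulton}; for unbounded polytopes see also
\cite[\S7.1]{cls}.

Let $M$ be a lattice of rank $n$, with dual $N$. As in \cite{hu}, a
\emph{polytope} is a finite intersection of rational half-spaces in $M_\R$, and
need not be compact. Let $P$ be an $n$-dimensional polytope. The \emph{equation}
of a facet $G$ of $P$ is the affine function which is zero on $G$, is
non-negative on $P$, and has as its linear part a primitive vector $u_G\in N$.

\begin{definition}
$P$ is \emph{simple} (``simplicial'' in \cite{hu}) if it has a vertex and every
vertex lies on exactly $n$ facets. It is \emph{non-singular} if moreover the
vectors $u_G$ of these facets always form a basis of $N$.
\end{definition}

In a simple polytope a $k$-face lies on exactly $n-k$ facets, and a non-empty
intersection of facets is contained in no further facet. At a vertex of a
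non-singular polytope, the primitive edge vectors form the basis of $M$ dual to
the $u_G$.

Each face of $P$ gives a cone, spanned by the $u_G$ of the facets containing it.
These cones form the normal fan of $P$, whose support consists of the linear
functions bounded below on $P$. Its toric variety is denoted by $X_P$.

\begin{proposition}\label{prop:toric}
Each facet $G$ of $P$ gives an invariant prime divisor $D_G\simeq X_G$ of $X_P$,
and the following hold.
\begin{enumerate}
\item Divisors $D_G$ have a common point if and only if their facets do. Removing
some of them leaves the toric variety of the cones that contain none of the
corresponding $u_G$.
\item If $P$ is non-singular, then $X_P$ is non-singular and $\sum D_G$ has simple
normal crossings.
\item The character $\chi^m$ of $m\in M$ has divisor
$\sum\langle m,u_G\rangle D_G$. If the support of the fan is the half-space
$\langle m,\cdot\rangle\ge0$, then $\chi^m:X_P\to\C$ is proper.
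\end{enumerate}
\end{proposition}

\section{Semi-stable partitions and their liftings}

This section uses only linear algebra. Its main step is
Proposition~\ref{prop:sweep}, and its outcome is the non-singular polytope of
Theorem~\ref{thm:lift}.

Let $\D\subset M_\R$ be a non-singular polytope. A \emph{partition} $\Gamma$ of
$\D$ is a finite set of simple $n$-dimensional polytopes $\D_i$, the
\emph{pieces}, with disjoint interiors and union $\D$. For a face $\sigma$ of a
piece, let $k(\sigma)$ be the dimension of the smallest face of $\D$ containing
$\sigma$.

\begin{definition}\label{def:partition}
$\Gamma$ is \emph{semi-stable} if every face $\sigma$ of a piece is a face of
exactly $k(\sigma)-\dim\sigma+1$ pieces. It is \emph{non-singular} if every piece
is non-singular. The \emph{dual complex} $K_\Gamma$ has one simplex for each such
face $\sigma\not\subset\partial\D$, namely the set of pieces having $\sigma$ as a
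face.
\end{definition}

The wording in \cite{hu} differs slightly; see Remark~\ref{rem:defs}. From now on
$\Gamma$ is non-singular and semi-stable.

A facet of a piece $\D_i$ either lies in a facet of $\D$, or is a facet of exactly
one other piece $\D_j$. In the second case we call it a \emph{wall}, and call the
two pieces \emph{neighbours}. They lie on opposite sides of the wall, which is
therefore all of $\D_i\cap\D_j$. Let $\ell_{ij}$ be its equation as a facet of
$\D_i$. Then $\ell_{ji}=-\ell_{ij}$, and
\begin{equation}\label{eq:piece}
\D_i=\{x\in\D \mid \ell_{ij}(x)\ge0 \text{ for all neighbours } \D_j
\text{ of } \D_i\}.
\end{equation}

\begin{lemma}\label{lem:vertex}
Let $v$ be a vertex of a piece and let $k=k(v)$. Number the pieces with vertex $v$
as $\D_0,\dots,\D_k$, and let $a_1,\dots,a_{n-k}$ be the equations of the facets
of $\D$ through $v$. Below, $i,j,m$ lie in $\{0,\dots,k\}$.
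\begin{enumerate}
\item These pieces are pairwise neighbours. The facets of $\D_i$ through $v$ have
the equations $a_1,\dots,a_{n-k}$ and $\ell_{ij}$, $j\ne i$.
\item Let $k\ge1$. For $i\neq j$, the unique edge of $\D_i$ at $v$ not contained in
the wall $\D_i\cap\D_j$ depends only on $j$; call it $E_j$. The primitive vectors
$e_j$ of these edges at $v$ satisfy $e_0+\dots+e_k=0$.
\item $\ell_{ij}+\ell_{jm}=\ell_{im}$ for distinct $i,j,m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each of the $n$ facets of $\D_i$ through $v$ lies in one of the $n-k$ facets of
$\D$ through $v$, or is shared with one of the $k$ other pieces with vertex $v$.
Each of these $n$ possibilities occurs at most once, so all of them occur.

(2) The edge in question lies on every other facet of $\D_i$ through $v$. For
$m\ne i,j$ it is therefore an edge of the wall $\D_i\cap\D_m$, and so of $\D_m$. As
it is not contained in $\D_j$, it is also the edge obtained from $\D_m$. Take $v$ as
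the origin. Edge vectors and facet equations are dual bases, and
$\ell_{ij}=-\ell_{ji}$, so
\begin{equation}\label{eq:values}
a_r(e_m)=0,\qquad \ell_{ij}(e_m)=\delta_{jm}-\delta_{im}.
\end{equation}
Thus all $n$ facet equations of $\D_0$ at $v$ vanish on $e_0+\dots+e_k$, and this
vector is zero.

(3) By \eqref{eq:values}, $\ell_{ij}+\ell_{jm}-\ell_{im}$ vanishes on
$e_1,\dots,e_k$. It also vanishes on the other edges of $\D_0$ at $v$, because they
lie in all $k+1$ pieces and hence in all walls between them. So it vanishes on a
basis.
\end{proof}

\begin{proposition}\label{prop:sweep}
There are affine functions $f_i$, one for each piece, with linear parts in $N$,
such that $f_i-f_j=\ell_{ij}$ for all neighbours $\D_i,\D_j$.
\end{proposition}

\begin{proof}
Call two neighbours \emph{matched} if their functions have been defined and
$f_i-f_j=\ell_{ij}$. By Lemma~\ref{lem:vertex}(3), being matched is transitive
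among pieces with a common vertex.

Choose as height a generic linear function $h$ bounded below on $\D$. It is
non-constant on every edge of a piece, and separates the vertices of the pieces.
An edge descending from a vertex ends at a lower vertex. A vertex of a piece from
which no edge of that piece descends is the lowest point of the piece.

Visit the vertices of the pieces in order of increasing height. We define each
$f_i$ at the lowest vertex of $\D_i$, in such a way that after the visit to $v$ any
two pieces with vertex $v$ are matched. This suffices, since every wall has a
vertex.

Use the notation of Lemma~\ref{lem:vertex} at $v$. If $k=0$ there is nothing to
match, and we put $f_0=0$ if $f_0$ is not yet defined. If $k\ge1$, then since
$\sum e_j=0$ we can number the pieces so that
\[
h(e_0)<0<h(e_1).
\]
The lower end of $E_0$ is a vertex of $\D_1,\dots,\D_k$, so their functions are
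defined and they are matched with each other. By transitivity it remains to match
$\D_0$ with $\D_1$.
\begin{itemize}
\item If no edge of $\D_0$ descends from $v$, then $v$ is the lowest vertex of
$\D_0$. Define $f_0=f_1+\ell_{01}$.
\item If an edge of $\D_0$ descends from $v$, it is not $E_1$, so it is an edge of
the wall $\D_0\cap\D_1$. The two pieces were then already matched at its lower end.
\qedhere
\end{itemize}
\end{proof}

Put $F=\max_i f_i$ and define
\[
\tD=\{(x,y)\in\D\times\R \mid y\ge f_i(x)\text{ for all } i\}.
\]

\begin{theorem}\label{thm:lift}
$\tD$ is a non-singular polytope for the lattice $M\oplus\Z$. It has one
\emph{vertical} facet over each facet of $\D$, with the same equation. Its other
facets are the graphs $G_i$ of $F$ over the pieces $\D_i$, with equations $y-f_i$.
\end{theorem}

\begin{proof}
If $x\in\D$ and $f_i(x)=F(x)$, then $\ell_{ij}(x)=f_i(x)-f_j(x)\ge0$ for all
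neighbours $\D_j$, so $x\in\D_i$ by \eqref{eq:piece}. An interior point of $\D_i$
lies in no other piece, so $F=f_i$ there, and by continuity on all of $\D_i$. Hence
$\D_i=\{x\in\D\mid f_i(x)=F(x)\}$, which gives the list of facets.

A vertex of $\tD$ has the form $(v,F(v))$ and lies on some $G_i$. It is a vertex of
every facet containing it, so it lies on $G_j$ exactly when $v$ is a vertex of
$\D_j$. In the notation of Lemma~\ref{lem:vertex}, the facets through it thus have
the equations
\[
a_1,\dots,a_{n-k},\quad y-f_0,\quad y-f_1,\dots,y-f_k.
\]
Subtracting $y-f_0$ from the last $k$ turns them into $\ell_{01},\dots,\ell_{0k}$.
We are left with $y-f_0$ and the facet equations of $\D_0$ at $v$. Since $\D_0$ is
non-singular, their linear parts form a basis of $N\oplus\Z$.
\end{proof}

\section{Semi-stable degeneration from a partition}

We now read off the main theorem from the facets of $\tD$. A remark on the
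hypotheses and an example follow.

\begin{theorem}[{\cite[Theorem 4.1]{hu}}]\label{thm:main}
Let $\Gamma$ be a non-singular semi-stable partition of a non-singular polytope
$\D$, and let $X=X_\D$. There are a toric variety $\tX$ and a semi-stable
degeneration $p:\tX\to\C$ which over $\C^*$ is the projection
$X\times\C^*\to\C^*$. The components of $p^{-1}(0)$ are the varieties $X_{\D_i}$,
and its dual complex is $K_\Gamma$. If $\D$ is compact, then $p$ is proper.
\end{theorem}

\begin{proof}
Let $\tX=X_{\tD}$, and let $p$ be the character of $(0,1)\in M\oplus\Z$. We apply
Proposition~\ref{prop:toric} and Theorem~\ref{thm:lift}. The variety $\tX$ is
non-singular. The coefficient of $y$ is $0$ in the equation of a vertical facet and
$1$ in that of $G_i$, so
\[
\operatorname{div}(p)=\sum_i D_{G_i}.
\]
Thus $p$ is a morphism to $\C$, and $p^{-1}(0)$ is reduced with simple normal
crossings. As the linear part of $f_i$ is integral, the map $x\mapsto(x,f_i(x))$
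gives $D_{G_i}\simeq X_{\D_i}$.

The faces of $\tD$ contained in no $G_i$ are the preimages of the faces of $\D$.
Their cones form the normal fan of $\D$, placed in $N_\R\times\{0\}$. Hence
$\tX\setminus p^{-1}(0)=X\times\C^*$, with $p$ the second projection. If $\D$ is
compact, the fan of $\tD$ has support $N_\R\times\R_{\ge0}$, so $p$ is proper.

Finally, the components indexed by a non-empty set $I$ meet exactly when
$\bigcap_{i\in I}G_i\ne\emptyset$. This holds if $I$ is a simplex of $K_\Gamma$.
Conversely, suppose it holds. Since $\tD$ is simple, the intersection is contained
in no further facet. It therefore projects to a common face of the $\D_i$,
$i\in I$, which is contained neither in another piece nor in $\partial\D$. So $I$ is
a simplex of $K_\Gamma$.
\end{proof}

\begin{remark}\label{rem:defs}
Definition~\ref{def:partition} differs from the wording of \cite{hu} in two places.

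(a) In \cite[Definition 3.8]{hu} a non-singular partition is also required to be
\emph{balanced}, which means $e_0+\dots+e_k=0$ at each vertex. We have not assumed
this. At a balanced vertex it does not matter whether one piece or every piece is
asked to be non-singular: the edges $E_j$ exist as soon as the pieces are simple,
and the relation shows that the edge vectors of all $k+1$ pieces span the same
lattice.

(b) Our count includes the vertices of $\D$, where it says that each lies in a
single piece. In \cite{hu} these points are not counted as faces of $\Gamma$, but
the same property is asserted and used (Proposition 3.5 there, with $k=0$). It has
to be read as part of the hypothesis. Otherwise the unit square cut along a
diagonal would qualify, and the central fiber would consist of two planes
$D_1,D_2$ meeting in a curve $C$. This is impossible, since it would give
$0=(D_1+D_2)\cdot C=(C^2)_{D_2}+(C^2)_{D_1}>0$.
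\end{remark}

\begin{example}
Take the triangle with vertices $(0,0)$, $(3,0)$, $(0,3)$, cut along the segments
from $(1,1)$ to $(1,0)$, $(2,1)$ and $(0,2)$, as in \cite[Example 3.2(b)]{hu}. Let
$\D_1,\D_2,\D_3$ be the pieces containing the three corners, in that order, and let
$h=3x_1+4x_2$. The first three vertices visited are $(0,0)$, $(1,0)$ and $(1,1)$.
They give in turn
\[
f_1=0,\qquad f_2=x_1-1,\qquad f_3=x_1+x_2-2.
\]
At $(0,2)$ and at $(2,1)$ the wall descends to $(1,1)$, so the two pieces there are
already matched. We obtain a degeneration of $\CP^2$ into three copies of its
blow-up at a point, with a triangle as dual complex.
\end{example}

\section{A generalization}

In \cite[\S6.2]{hu} the construction is also applied to polytopes without vertices,
such as $\D=M_\R$. We show that the induction covers these once the linear height
is replaced by a distance.

\begin{proposition}
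Theorem~\ref{thm:main} holds for a non-singular semi-stable partition of any
$n$-dimensional polytope $\D$ in which every $k$-face lies on exactly $n-k$ facets.
\end{proposition}

\begin{proof}
A vertex of $\D$ was needed only to choose $h$, so only
Proposition~\ref{prop:sweep} requires a new proof.

Let $U\subset\operatorname{int}\D$ be open and convex. Any two pieces meeting $U$ are
joined by a chain of neighbours whose walls meet $U$: follow a generic segment in
$U$, which misses all faces of dimension at most $n-2$. For $x\in\D$, let $U_x$ be
the intersection of $\operatorname{int}\D$ with an open ball about $x$, so small that
every piece or wall meeting it contains $x$. Two pieces sharing a wall through $x$
have the same smallest face containing $x$. Taking $U=U_x$, we see that all pieces
containing $x$ have a common face (cf.\ \cite{gr}), and hence a common vertex. By
Lemma~\ref{lem:vertex} they are pairwise neighbours, and being matched is
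transitive among them.

Let $h$ be the Euclidean distance from an interior point $o$ of some piece. Every
piece and every wall has a unique lowest point. Visit these points in order of
height, breaking ties arbitrarily. At each we define the functions of the pieces
whose lowest point it is, and match all pieces containing it. At $o$ take the
function $0$. At $x\neq o$ the set $U=\{z\in U_x\mid h(z)<h(x)\}$ is non-empty, open
and convex. The pieces meeting $U$ are joined by walls whose lowest points have
been visited, so they are already matched. Let $\D_j$ be one of them. A piece $\D_i$
which contains $x$ and misses $U$ has $x$ as its lowest point, by convexity, and we
define $f_i=f_j+\ell_{ij}$. By transitivity all pieces containing $x$ are now
matched.
\end{proof}

\end{document}
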